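# The delta method for suprema without weak convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cárcamo, Cuevas and Rodríguez found the limit law of the supremum of an estimated function when the estimation error converges weakly in $\ell^\infty$. We allow the error to contain, in addition, the empirical process of an arbitrary Glivenko–Cantelli class with square-integrable envelope. There is no entropy condition and no uniqueness of maximizers. We give a necessary and sufficient condition for convergence, determine exactly which limits occur, and characterize asymptotic normality. As applications, we find the fluctuation limit of empirical transport costs with disconnected support in every dimension, and we prove that $\operatorname{Var}W_1(P_n,P)=o(1/n)$ for the uniform law on the flat torus in every dimension $d\ge2$.

## 1. Previous results

Let $T$ be a nonempty set. On $\ell^\infty(T)$, with norm $\|\cdot\|$, put $\sigma(q)=\sup_Tq$ and $A_\varepsilon(q)=\{t:q(t)\ge\sigma(q)-\varepsilon\}$. Cárcamo, Cuevas and Rodríguez [CCR, Theorems 2.1–2.2], building on [Sh, Dü, Rö, FS], proved the following. If $r_n\to\infty$ and $r_n(Q_n-q)\rightsquigarrow U$ in $\ell^\infty(T)$ with $U$ tight, then
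$$r_n(\sigma(Q_n)-\sigma(q))\rightsquigarrow\sigma_q'(U):=\lim_{\varepsilon\downarrow0}\sup_{A_\varepsilon(q)}U.\tag{1}$$
For empirical means, the hypothesis is the Donsker property. Recent versions and applications, such as [HKMS, NWG], keep this hypothesis.

Without it, the best results I know are these.

* Gaussian couplings for suprema hold under quantitative entropy conditions [CCK].
* With a square-integrable envelope, fluctuations about the *mean* are $O(n^{-1/2})$ [dA]. This does not identify a limit.
* For transport costs with *unique* dual potentials, these fluctuations are asymptotically normal, by the Efron–Stein linearization of del Barrio and Loubes [BL, BGL].
* For $W_1$ on the real line, non-normal limits are known under a second moment assumption [BGM], [BGLR, Theorem 2.1]. The corresponding question for $d\ge2$ is raised among the open problems of [BGLR].

To my knowledge there is no general theorem when the Donsker property and uniqueness both fail. We give one, and it contains (1).

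## 2. Results

Let $X_1,X_2,\dots$ be i.i.d. with law $P$ and empirical measures $P_n$. Let $\mathcal F=\{f_t:t\in T\}$ consist of measurable functions with $Pf_t=0$.

**Assumption (A).** The class $\mathcal F$ is $P$-Glivenko–Cantelli and has an envelope in $L^2(P)$. For measurability, $f_t=f(\theta(t),\cdot)$, where $\theta$ maps $T$ onto a separable metric space and $f$ is continuous in its first argument.

The last condition holds for every countable class. It makes $\{(\theta(t),a(t)):t\in T\}$ separable for every $a\in\ell^\infty(T)$, so suprema with deterministic offsets $a$ reduce to countable suprema.

We may assume that the σ-field is countably generated. Let $H$ be the space of centered functions in $L^2(P)$, with norm $|\cdot|$. Define
$$G_nh=\sqrt n\,P_nh,\qquad Z_n(t)=G_nf_t,\qquad(\Gamma h)(t)=\langle h,f_t\rangle .$$
Let $q_n\to q$ in $\ell^\infty(T)$, at any speed. Let $r_n\to\infty$ satisfy $E\|Z_n\|=o(r_n)$; by (A), this holds for $r_n=\sqrt n$. Put
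$$Q_n=q_n+Z_n/r_n,\qquad \Delta_n(u)=r_n\big[\sigma(Q_n+u/r_n)-E\sigma(Q_n)\big],\qquad D_n(u)=E\Delta_n(u).$$
Thus $\Delta_n(0)$ is the centered statistic, and $D_n$ is a difference quotient of the expected supremum. The *maximizer set* is
$$K=\bigcap_{\varepsilon>0}\overline{\{f_t:t\in A_\varepsilon(q)\}}\subset H.$$
It is nonempty and compact, because $\mathcal F$ is totally bounded in $H$ (Section 4).

**The limit class.** Let $G$ be the isonormal Gaussian process on $H$, realized through its coordinates in an orthonormal basis. It may be unbounded on $K$. For $Y=Y(G)$ and $h\in H$, write $Y^h=Y(G+h)$ and $\mathcal E(h)=e^{Gh-|h|^2/2}$.

Call $V=\max_{j\le m}(b_j+Gg_j)$, with $b_j\in\mathbb R$, a *polyhedral variable with slopes* $g_j\in H$. Let $\mathcal C(K)$ be the set of $L^2$-limits of sequences of polyhedral variables whose slopes have maximal distance to $K$ tending to zero. Each $Y\in\mathcal C(K)$ has a gradient $\nabla Y$, which is a random element of $K$ (Lemma 6).

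Weak convergences below hold jointly with one another and with $G_nh\rightsquigarrow Gh$, for finitely many arguments at a time.

**Theorem 1.** Assume (A). Let $\mathbb D\supset\Gamma H$ be a closed separable subspace of $\ell^\infty(T)$. Every subsequence has a further subsequence along which $D_n$ converges pointwise on $\mathbb D$. Along any subsequence with $D_n\to D$ on $\mathbb D$, the following hold.

**(a)** There is a $G$-measurable random convex 1-Lipschitz function $\Phi$ on $\mathbb D$ such that $\Delta_n(u)\rightsquigarrow\Phi(u)$ for $u\in\mathbb D$, and $\Delta_n(u)^2$ is uniformly integrable. Moreover $\Phi(u)\in\mathcal C(K)$ and $\Phi(u)^h=\Phi(u+\Gamma h)$. The function $\Phi$ is determined by
$$E[\Phi(u)\mathcal E(h)]=D(u+\Gamma h),\qquad h\in H.\tag{2}$$

**(b)** Let $U_n$ be arbitrary random elements of $\ell^\infty(T)$, possibly depending on the sample. Suppose $U_n\rightsquigarrow U$ jointly with $G_n$, where $U$ is $\mathbb D$-valued. Then
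$$r_n\big[\sigma(Q_n+U_n/r_n)-E\sigma(Q_n)\big]\rightsquigarrow\Phi(U).$$

**(c)** Let $u\in\mathbb D$. If $\hat t_n$ maximizes $r_nQ_n+u$ up to $o_P(1)$ and $\hat f_n=f_{\hat t_n}$ is measurable, then $\hat f_n\rightsquigarrow\nabla\Phi(u)$ in $H$.

Finally, the full sequence $\Delta_n(0)$ converges jointly with $G_n$ **if and only if** $D_n(\Gamma h)$ converges for every $h\in H$.

For $\mathcal F=\{0\}$ and $q_n=q$, we have $\Phi=D=\sigma_q'$, and (b) is exactly (1). The other three functionals of [CCR] are also covered:

* for the infimum, change signs;
* for the sup-norm, use $(\pm q(t),\pm f_t)$ on $T\times\{\pm1\}$;
* for the amplitude, use $(q(t)-q(s),f_t-f_s)$ on $T\times T$.

**Corollary 2.** Assume (A), and let $\hat f_n$ be as in (c) with $u=0$.

1. All subsequential limit laws of $\Delta_n(0)$ are normal (possibly degenerate) if and only if $E|\hat f_n-E\hat f_n|^2\to0$.
2. If $K=\{f\}$, then $\Delta_n(0)-G_nf\to0$ in $L^2$.
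3. Let $q_n=q$ and $B_n=r_n(\sigma(Q_n)-\sigma(q))$. Then $B_n$ is tight if and only if $EB_n$ is bounded. In that case $m:=E\sup_KG<\infty$, and $B_n\rightsquigarrow\sup_KG$ if and only if $EB_n\to m$.

Here $\sup_KG$ is taken over a countable dense subset. It is the limit in (1) for Donsker classes, so part 3 says exactly when that conclusion survives. Part 2 gives, for example, asymptotic normality of $(\|S_n\|-E\|S_n\|)/\sqrt n$ for square-integrable i.i.d. sums in any separable Banach space whose norm is Gâteaux differentiable at the mean.

The next theorem shows that the class $\mathcal C(K)$ cannot be reduced and that subsequences cannot be avoided.

**Theorem 3.** Let $\mathcal F$ satisfy (A), and let $K$ be any nonempty compact subset of its closure in $H$. After adjoining independent random signs to each observation, there are a countable class satisfying (A) and a fixed $q$, with maximizer set $K$, such that for $r_n=\sqrt n$ the subsequential limits of $\Delta_n(0)$ are exactly the centered elements of $\mathcal C(K)$.

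In concrete problems, Theorem 1(c) can identify the limit. Write $\mathcal T_c$ for the optimal transport cost.

**Theorem 4.** Let $P,\nu$ be compactly supported laws on $\mathbb R^d$, and let $c\in C^1(\mathbb R^{2d})$. Suppose $\operatorname{supp}P$ is a finite union of sets, each connected by rectifiable paths. Let $K$ be the set of continuous Kantorovich potentials $f$ on $\operatorname{supp}P$ with $Pf=0$. Then
$$\sqrt n\,\big(\mathcal T_c(P_n,\nu)-E\mathcal T_c(P_n,\nu)\big)\rightsquigarrow\max_KG-E\max_KG,$$
with convergence of variances.

This covers $c=|x-y|^p$ for $p>1$. Earlier results need unique potentials [BL, BGL] or a Donsker class of potentials, as in low intrinsic dimension [HKMS].

**Theorem 5.** Let $P$ be uniform on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, and let $P_n'$ be an independent copy of $P_n$. Then
$$n\operatorname{Var}W_1(P_n,P)\to0,\qquad n\operatorname{Var}W_1(P_n,P_n')\to0.$$
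In both cases the mean-zero Kantorovich potentials tend to zero uniformly, in probability.

So the length of the optimal bipartite matching has variance $o(n)$, whereas the Efron–Stein and Poincaré inequalities give $O(n)$. This contrasts with the nondegenerate limit in dimension one. It answers the question of [BGLR] for the uniform law on the torus, though not for general laws, and the proof gives no rate. The recent fluctuation theorems [FM, Fe] concern the quadratic cost.

## 3. The limit class

We use the Cameron–Martin formula $EY^h=E[Y\mathcal E(h)]$. It shows that $Y\mapsto Y^h$ is continuous from $L^2$ to $L^1$. The variables $\mathcal E(h)$ are total in $L^2(G)$.

For a Lipschitz function $Y$ of finitely many Gaussians, Hermite expansion gives the Poincaré inequality in the form
$$\operatorname{Var}Y\le E|\nabla Y|^2-\tfrac12E|\nabla Y-E\nabla Y|^2.\tag{3}$$
For a polyhedral variable, the gradient is the almost surely unique active slope.

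**Lemma 6.** For $Y\in\mathcal C(K)$ there is a $K$-valued $\nabla Y$ such that, for each unit vector $e$,
$$Y^{se}-Y\ge s\langle\nabla Y,e\rangle\ \text{ a.s. for each }s\in\mathbb R,\qquad \frac{Y^{se}-Y}{s}\xrightarrow[s\to0]{L^1}\langle\nabla Y,e\rangle.\tag{4}$$
Gradients commute with shifts, and (3) holds for elements of $\mathcal C(K)$ and their differences. If $Y$ is normal, then $\nabla Y$ is a constant $g\in K$ and $Y=EY+Gg$.

*Proof.* Let $V$ be polyhedral with slopes bounded by $M$. By convexity,
$$0\le V^{se}-V-s\langle\nabla V,e\rangle\le s\langle(\nabla V)^{se}-\nabla V,e\rangle.$$
For $|s|\le1$, the right side has mean at most $|s|M\,E|\mathcal E(se)-1|\le2Ms^2$.

Let $V_k\to Y$ be a defining sequence. For each fixed $s$, its difference quotients converge in $L^1$. By the bound above, $\langle\nabla V_k,e\rangle$ is therefore Cauchy in $L^1$. All the slopes lie in one compact set, so $\nabla V_k$ converges in $L^2(H)$ to a $K$-valued limit $\nabla Y$. Passing to the limit gives (3) and (4). Shifts preserve convergence in probability, so (4) shows that gradients commute with shifts.

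Now let $Y$ be normal with variance $v$. Suppose $\ell>0$ and $\langle\nabla Y,e\rangle\ge\ell$ with positive probability. For some $N$, the event $A=\{\langle\nabla Y,e\rangle\ge\ell,\ Y\ge-N,\ Ge\le N\}$ has positive probability. For $\lambda>0$ and $s=\lambda\ell$,
$$Ee^{\lambda Y}=E\big[e^{\lambda Y^{se}}\mathcal E(-se)\big]\ge \Pr(A)\exp\big(\lambda^2\ell^2/2-\lambda N(1+\ell)\big).$$
Letting $\lambda\to\infty$ gives $\ell^2\le v$. Using a countable dense set of unit vectors, we get $|\nabla Y|^2\le v$ a.s. Then (3) forces $\nabla Y$ to be a constant $g$. Finally, apply (3) to $Y-Gg$. ∎

## 4. Replacing the non-convergent part

By [VW2, Theorem 3], a continuous function of finitely many Glivenko–Cantelli classes with integrable envelopes is Glivenko–Cantelli whenever it has an integrable envelope.

In particular, $\{(f-g)^2:f,g\in\mathcal F\}$ is Glivenko–Cantelli. So the $L^2(P)$-distance on $\mathcal F$ is uniformly approximated by the $L^2(P_n)$-distance of a suitable fixed sample. On that sample $\mathcal F$ is a bounded subset of $\mathbb R^n$. Hence $\mathcal F$ is totally bounded in $H$.

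Let $\pi$ be conditional expectation with respect to a finite partition $S_1,\dots,S_k$, with $p_j=P(S_j)>0$. Define $z_n\in\pi H$ by $\langle z_n,h\rangle=G_n\pi h$. These finite-dimensional vectors have bounded fourth moments.

The key fact is that, inside any supremum, the remainder $Z_n-\Gamma z_n$ can be replaced by a process independent of the data. The remainder itself need not be tight.

**Proposition 7.** There are random elements $R_n$ of $\ell^\infty(T)$, independent of the sample, with $E\|R_n\|\le E\|Z_n\|+O(1)$ and
$$\limsup_n\sup_{a\in\ell^\infty(T)}E\big|\sigma(a+Z_n)-\sigma(a+R_n+\Gamma z_n)\big|^2\le8\sup_{f\in\mathcal F}|f-\pi f|^2.$$

*Proof.* Write $f^\circ=f-\pi f$ and $P^j=P(\cdot\mid S_j)$, so that $P^jf^\circ=0$. The classes $\{f^\circ1_{S_j}\}$ and $\{(f^\circ)^21_{S_j}\}$ are $P$-Glivenko–Cantelli. Looking only at the observations in $S_j$, we see that $\{f^\circ\}$ and $\{(f^\circ)^2\}$ are $P^j$-Glivenko–Cantelli. By the envelope condition, these two uniform laws of large numbers hold in $L^2$ and $L^1$ respectively.

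Take independent $Y_{ji}\sim P^j$ and an independent multinomial vector $N$ with parameters $n,(p_j)$. Up to order, the sample can be represented as $\{Y_{ji}:i\le N_j\}$. Then $z_n$ is a function of $N$. With $n_j=\lfloor np_j\rfloor$, put
$$R_n^0(t)=n^{-1/2}\sum_j\sum_{i\le n_j}f_t^\circ(Y_{ji}).$$
This process is independent of $N$.

Given $N$, the process $\sqrt n(Z_n-\Gamma z_n-R_n^0)$ is a signed sum of $k$ blocks, of lengths $|N_j-n_j|$. For each $\eta>0$, the $L^2$ uniform law gives
$$E\sup_f\Big|\sum_{i\le m}f^\circ(Y_{ji})\Big|^2\le\eta m^2+C_\eta\quad\text{for all }m.$$
Since $E(N_j-n_j)^2\le n+1$, it follows that
$$E\|Z_n-\Gamma z_n-R_n^0\|^2\to0.\tag{5}$$

Fix $b\in\ell^\infty(T)$ and put $W=\sigma(b+R_n^0)$. Let $W^{ji}$ be its value after replacing $Y_{ji}$ by an independent copy $Y_{ji}'$. Testing each $W^{ji}$ at one and the same near-maximizer of $W$ gives
$$\sum_{j,i}(W-W^{ji})_+^2\le\sup_f\frac1n\sum_{j,i}\big(f^\circ(Y_{ji})-f^\circ(Y_{ji}')\big)^2.$$
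The Efron–Stein inequality says that $\operatorname{Var}W$ is at most the mean of the left side. Hence, for every $b$,
$$\operatorname{Var}W\le v_n:=4E\sup_f\frac1n\sum_{j,i}f^\circ(Y_{ji})^2,\qquad v_n\to4\sup_f|f^\circ|^2.$$

Let $R_n$ be a copy of $R_n^0$ independent of everything else. Condition on $N$ and take $b=a+\Gamma z_n$. Then $E|\sigma(b+R_n^0)-\sigma(b+R_n)|^2\le2v_n$. Together with (5), this proves the displayed bound. The bound on $E\|R_n\|$ also follows from (5). ∎

## 5. Proofs of Theorem 1 and Corollary 2

The functions $D_n$ are 1-Lipschitz and vanish at $0$, so convergent subsequences exist. Assume $D_n\to D$. Since (2) determines $\Phi$, it suffices to prove (a)–(c) along a further subsequence of any given subsequence.

**Step 1: freezing the remainder.** Choose increasing finite partitions generating the σ-field, with conditional expectations $\pi_k$ and associated vectors $z_{n,k}$. By total boundedness, there are positive $\varepsilon_k\to0$ with $\sup_f|f-\pi_kf|\le\varepsilon_k$. Let $u_1=0,u_2,\dots$ be dense in $\mathbb D$.

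Fix $k$. For large $n$, Proposition 7 and Markov's inequality give a realization $\bar R_{n,k}$ of $R_n$ with $\|\bar R_{n,k}\|\le3E\|R_n\|=o(r_n)$ and
$$\sum_i2^{-i}E\big|\sigma(r_nq_n+u_i+Z_n)-\sigma(r_nq_n+u_i+\bar R_{n,k}+\Gamma z_{n,k})\big|^2\le27\varepsilon_k^2.$$
Define a deterministic convex 1-Lipschitz function on $\ell^\infty(T)$ by
$$\psi_{n,k}(v)=\sup_{A_{1/k}(q)}(r_nq_n+\bar R_{n,k}+v)-r_nE\sigma(Q_n).$$
For large $n$, the supremum of $q_n$ on $A_{1/k}(q)$ exceeds its supremum on the complement by at least $1/(2k)$. Restricting to $A_{1/k}(q)$ therefore costs at most
$$\big(2\|\bar R_{n,k}+v\|-r_n/(2k)\big)_+ .$$
For $v=u_i+\Gamma z_{n,k}$, this tends to zero in $L^2$. By density and the Lipschitz property,
$$\lim_k\limsup_n\big\|\Delta_n(u)-\psi_{n,k}(u+\Gamma z_{n,k})\big\|_{L^2}=0\qquad(u\in\mathbb D).\tag{6}$$
Since $E\Delta_n(0)=0$, the numbers $\psi_{n,k}(0)$ are bounded in $n$. The approximants in (6) thus have fourth moments bounded in $n$, and $\Delta_n(u)^2$ is uniformly integrable.

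**Step 2: proof of (a).** By a diagonal argument, we may assume $\psi_{n,k}\to\psi_k$ on $\mathbb D$ for every $k$. Define $z^{(k)}\in\pi_kH$ by $\langle z^{(k)},h\rangle=G\pi_kh$, and put $\Phi_k(u)=\psi_k(u+\Gamma z^{(k)})$.

By the multivariate central limit theorem, $\psi_{n,k}(u+\Gamma z_{n,k})\rightsquigarrow\Phi_k(u)$, jointly in $k$ and $u$ and with second moments. By (6), $\Phi_k(u)$ is Cauchy in $L^2$, and its limit $\Phi(u)$ satisfies $\Delta_n(u)\rightsquigarrow\Phi(u)$. Along a subsequence of $k$, almost surely $\Phi_k$ converges at every $u_i$, hence on all of $\mathbb D$. This gives a convex 1-Lipschitz version of $\Phi$.

The variable $\Phi_k(u)$ is the $L^2$-limit in $n$ of $\psi_{n,k}(u+\Gamma z^{(k)})$. Each of these is an $L^2$-limit of polyhedral variables with slopes $\pi_kf_t$, $t\in A_{1/k}(q)$. By compactness, the maximal distance of these slopes to $K$ tends to zero as $k\to\infty$. Thus $\Phi(u)\in\mathcal C(K)$.

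Also,
$$|\Phi_k(u)^h-\Phi_k(u+\Gamma h)|\le\|\Gamma\pi_kh-\Gamma h\|\le\varepsilon_k|h|.$$
Hence $\Phi(u)^h=\Phi(u+\Gamma h)$. Taking expectations gives (2).

**Step 3: proof of (b).** Given $\eta>0$, choose $p$ so that $U$ is at distance less than $\eta$ from $\{u_1,\dots,u_p\}$ with probability greater than $1-\eta$. By the portmanteau theorem, the same eventually holds for $U_n$, in inner probability. On this event,
$$|\Delta_n(U_n)-\psi_{n,k}(U_n+\Gamma z_{n,k})|\le2\eta+\max_{i\le p}|\Delta_n(u_i)-\psi_{n,k}(u_i+\Gamma z_{n,k})|.$$
The extended continuous mapping theorem [VW1, Theorem 1.11.1] gives $\psi_{n,k}(U_n+\Gamma z_{n,k})\rightsquigarrow\Phi_k(U)$. Along our subsequence of $k$, we have $\Phi_k(U)\to\Phi(U)$ a.s. Now use (6), letting $n\to\infty$, then $k\to\infty$, then $\eta\to0$.

**Step 4: proof of (c).** The $\hat f_n$ lie in a compact set, and
$$\Delta_n(u+s\Gamma e)-\Delta_n(u)\ge s\langle\hat f_n,e\rangle-o_P(1).$$
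Any joint subsequential limit $\xi$ of $\hat f_n$ therefore satisfies $\Phi(u)^{se}-\Phi(u)\ge s\langle\xi,e\rangle$ a.s., for all rational $s$ and all basis vectors $e$. Letting $s\to0$ from both sides and using (4) gives $\xi=\nabla\Phi(u)$.

**Step 5: the criterion.** If $D_n$ converges on $\Gamma H$, apply (a) with $\mathbb D=\overline{\Gamma H}$. Conversely, joint convergence fixes the law of $(\Phi(0),G)$. By (2), it then fixes every subsequential limit of $D_n(\Gamma h)$. ∎

**Proof of Corollary 2.** Work along subsequences as in Theorem 1. By Lemma 6, $\Phi(0)$ is normal exactly when $\nabla\Phi(0)$ is constant. With (c), this proves part 1.

If $K=\{f\}$, then $\Phi(0)=Gf$ by (3). Joint convergence and uniform integrability give part 2.

For part 3, write $B_n=EB_n+\Delta_n(0)$, which proves the tightness claim. Given $g\in K$, choose $t_j$ with $q(t_j)\to\sigma(q)$ and $f_{t_j}\to g$. Letting $j\to\infty$ for fixed $n$ shows that $B_n\ge G_ng$ a.s. So, if $EB_n\to\beta$ along a subsequence, then
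$$\beta+\Phi(0)\ge\sup_KG\quad\text{a.s.}$$
Hence $m\le\beta$, and the two sides are equal a.s. when $\beta=m$. The converse follows from uniform integrability. ∎

## 6. Proof of Theorem 3

Write an enlarged observation as $(x,\omega)$, with $\omega$ uniform on $\{\pm1\}^{\mathbb N}$. Keep the partitions $\pi_k$ of the original space. Let $\mathcal F_0$ be a countable dense subset of $\mathcal F$, and put $\mathcal F^+=\{\pi_kf:k\ge1,\ f\in\mathcal F_0\}$.

The variable $P_n\pi_kf$ is the conditional expectation of $P_nf$ given the cells containing the observations. Doob's inequality therefore gives
$$E\sup_{\mathcal F^+}|P_ng|^2\le4E\sup_{\mathcal F}|P_nf|^2.$$
The case $n=1$ bounds the envelope, so $\mathcal F^+$ satisfies (A).

We first show that the slopes in the definition of $\mathcal C(K)$ may be taken in $\mathcal F^+$. Let $V$ have slopes $g_j$ within $\delta$ of $K$, and choose $f_j\in\mathcal F_0$ within $2\delta$ of $g_j$. By the conditional Poincaré inequality, resampling the part of $G$ orthogonal to $\pi_kH$ changes $V$ by at most $\sqrt2(\varepsilon_k+2\delta)$ in $L^2$. Fixing a suitable value of the resampled part gives a polyhedral variable with slopes $\pi_kg_j$ and the same error bound. Replacing these slopes by $\pi_kf_j$ costs at most $2\delta|z^{(k)}|$. Now let $\delta\to0$ and then $k\to\infty$.

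By separability, we can thus choose $V_m=\max_j(b_{mj}+Gg_{mj})$ such that:

* $g_{mj}\in\mathcal F^+$, $b_{mj}\le-1$, and $\max_j\operatorname{dist}(g_{mj},K)\to0$;
* every centered element of $\mathcal C(K)$ is an $L^2$ cluster point of $V_m-EV_m$.

We choose increasing integers $n_m$ and disjoint finite sets $I_m\subset\mathbb N$ inductively. First take $n=n_m$ so large that:

* $|b_{mj}|/\sqrt n\le4^{-m}/8$ for all $j$;
* with probability at least $1-1/m$, both $\sup_{\mathcal F^+}|P_ng|$ and $|P_n\omega_i|$, for all $i\in I_1\cup\dots\cup I_{m-1}$, are at most $4^{-m}/8$;
* the law of $\max_j(b_{mj}+G_ng_{mj})$, jointly with the first $m$ coordinates of $G_n$, is within $1/m$ of its Gaussian counterpart in the bounded Lipschitz metric.

Then take $I_m$ so large that, with probability at least $1-1/m$, some $i\in I_m$ has $P_{n_m}\omega_i=1$.

For $t=(m,j,i)$ with $i\in I_m$, set
$$f_t=g_{mj}+4^{-m}\omega_i,\qquad q(t)=b_{mj}/\sqrt{n_m}.$$
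This class satisfies (A). Each stage $m$ is finite and $q<0=\sigma(q)$, so the maximizer set $K'$ is contained in $K$.

At $n=n_m$, with probability at least $1-2/m$, the maximum of $Q_n$ over stage $m$ is at least $\frac34\cdot4^{-m}$, and all other stages give at most $\frac38\cdot4^{-m}$. On this event,
$$\sqrt n\,\sigma(Q_n)=\sqrt n\,4^{-m}+\max_j(b_{mj}+G_ng_{mj}).$$
So every centered $Y\in\mathcal C(K)$ is a subsequential limit of $\Delta_n(0)$ up to deterministic shifts. The shifts tend to zero because $\Delta_n(0)$ is centered and uniformly integrable.

Taking $Y=Gg$ with $g\in K$, Theorem 1 and Lemma 6 give $g\in K'$. Hence $K'=K$, and Theorem 1 excludes all other limits. ∎

## 7. Proof of Theorem 4

Let $S=\operatorname{supp}P$ and $S'=\operatorname{supp}\nu$. Call $(f,g)\in C(S)\times C(S')$ *feasible* if $f\oplus g\le c$. Let $T$ be the compact set of mutually $c$-conjugate pairs with $Pf=0$. For $t=(f,g)$, put $f_t=f$ and $q(t)=\nu g$. Then (A) holds. With $r_n=\sqrt n$, Kantorovich duality gives $\sigma(Q_n)=\mathcal T_c(P_n,\nu)$, which is also the maximum of $P_nf+\nu g$ over all feasible pairs.

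Let $M$ be the set of feasible pairs with $Pf=0$ that are optimal for $(P,\nu)$. Let $\gamma$ be an optimal plan. Every pair in $M$ satisfies $f\oplus g=c$ on $\operatorname{supp}\gamma$, which projects onto $S$ and $S'$. Thus $M$ is a compact convex subset of $T$, and $K$ is its first projection.

**The structure of $M$** (compare [Fo]). Let $x(s)$ be a Lipschitz path in $S$, and choose $y(s)$ with $(x(s),y(s))\in\operatorname{supp}\gamma$. For $f\in K$, the Lipschitz function $c(\cdot,y(s))-f$ is minimal at $x(s)$. Hence
$$(f\circ x)'(s)=\nabla_xc(x(s),y(s))\cdot x'(s)\quad\text{for a.e. }s.$$
So differences of elements of $K$ are constant on each of the finitely many pieces of $S$.

For $(u,v)\in\mathcal L:=\operatorname{span}(M-M)$, we have $u\oplus v=0$ on $\operatorname{supp}\gamma$. Thus $u$ determines $v$, and both take finitely many values. It follows that $\mathcal L$ is finite-dimensional. By continuity, the common zero set $N$ of the functions $u\oplus v$ is both open and closed in $S\times S'$.

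**An exchange argument.** Fix $t^*=(f^*,g^*)$ in the relative interior of $M$. Small perturbations of $t^*$ in every direction of $\mathcal L$ are feasible. So the slack $c-f^*\oplus g^*$ is positive off $N$, and by compactness it is at least some $\eta>0$ there.

Let $\hat t_n=(\hat f_n,\hat g_n)$ be a measurable maximizer of $Q_n$, and let $t_n'=(f_n',g_n')$ be a measurable nearest point of $M$. By compactness and the Glivenko–Cantelli property, $\hat t_n-t_n'\to0$ uniformly, in probability.

With probability tending to one, $\hat t_n+t^*-t_n'$ is feasible. Indeed, on $N$ its slack equals that of $\hat t_n$, and off $N$ its slack is at least $\eta-o_P(1)$. Since $\hat t_n$ is optimal and $\nu g^*=\nu g_n'$, we obtain
$$G_nf_n'\ge G_nf^*.$$

The span of $K$ is finite-dimensional, so Theorem 1(c) lets us pass to the limit. For every subsequential limit $\Phi(0)$, the linear functional $G$ on this span is at least as large at $\nabla\Phi(0)$ as at $f^*$. Using a countable dense set of $f^*$, we see that $\nabla\Phi(0)$ maximizes $G$ over $K$.

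That maximizer is a.s. unique and is the gradient of the support function $\max_KG\in\mathcal C(K)$. By (3), $\Phi(0)-\max_KG$ is constant. Since $E\Phi(0)=0$, the limit is identified. ∎

## 8. Proof of Theorem 5

Let $\rho$ be the torus metric, and let $\partial$ denote the spatial gradient. Let $T$ be the set of mean-zero 1-Lipschitz functions, with $q=0$ and $r_n=\sqrt n$. For one sample, take $f_t=t$. For two samples, pair the observations and take $f_t(x,y)=(t(x)-t(y))/\sqrt2$. Assumption (A) holds because $T$ is uniformly compact. We have $\sigma(Z_n)=\lambda_nW_1$, with $\lambda_n=\sqrt n$ or $\sqrt{n/2}$ respectively.

In both cases $t\mapsto f_t$ extends to an isometric embedding of $H_0$, the centered functions in $L^2(\mathbb T^d)$, into $H$. Fix a subsequential limit $\Phi=\Phi(0)$. Since $\Gamma h$ depends only on the projection of $h$ on $H_0$, (2) shows that $\Phi$ depends only on the restriction of $G$ to $H_0$. We work on $H_0$ from now on.

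Put $\xi=\nabla\Phi\in T$. By (3) and Theorem 1, it suffices to prove $\xi=0$.

The idea is that a truly random $\xi$ would produce a family of near-optimal potentials too rich to withstand Gaussian noise. This is in the spirit of Aizenman and Wehr [AW].

### A Gaussian estimate

For $L=2,4,8,\dots$, divide the torus into cubes $\square$ of side $1/L$. Let $z_L$ be the projection of $G$ on the centered functions that are constant on these cubes. Put $w=\sqrt{\log L}$ if $d=2$, and $w=L^{d/2-1}$ if $d\ge3$.

Set $c_0=1/(d(d+1))$. For Lipschitz $\mathbf u:\mathbb T^d\to\mathbb R^d$, define a seminorm on $H_0$ by
$$N_{\mathbf u}(h)=\sup\{\langle h,\chi\circ\mathbf u\rangle:\ \chi:\mathbb R^d\to\mathbb R\text{ is }c_0\text{-Lipschitz}\}.$$

**Lemma 8.**

1. For any random element $\tau$ of $T$, possibly dependent on $G$ but not on $L$, we have $E|\langle z_L,\tau\rangle|=o(w)$.
2. If $\mathbf u$ is deterministic and $\det\partial\mathbf u\ne0$ on a set of positive measure, then $\liminf_L w^{-1}EN_{\mathbf u}(z_L)>0$.

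*Proof.* Let $\zeta_\square$ be independent standard normals. For a set $J$ of cubes, put
$$\eta_J=L^{d/2}\sum_{\square\in J}\zeta_\square1_\square,\qquad\theta_J=|J|L^{-d},\qquad W(J)=E\sup_{t\in T}\langle\eta_J,t\rangle.$$
Let $v_J$ solve Poisson's equation $-\operatorname{div}\partial v_J=\eta_J-\int\eta_J$. We omit $J$ when it contains all cubes. We can write $z_L=\eta-\int\eta$.

The gradient of the Green function is bounded by $C\rho^{1-d}$. Therefore
$$\sup_xE|\partial v(x)|^2\le CL^{d-2}\sum_{j\in\mathbb Z^d,\,|j|\le CL}(1+|j|)^{2-2d}\le Cw^2.$$
The Fourier coefficients of $\eta$ satisfy $E|\hat\eta(k)|^2\ge c$ for $|k|_\infty\le L/2$, and $\sum_{0<|k|_\infty\le L/2}|k|^{-2}\ge cw^2$. Using also Gaussian moments and translation invariance, we get
$$E\!\int|\partial v|^2\ge cw^2,\qquad E\!\int|\partial v|^4\le Cw^4,\qquad E\!\int|\partial v_J|^2\le C\theta_Jw^2.\tag{7}$$

For part 1, let $\tau_m$ be the Fourier truncation of $\tau$ to $|k|\le m$. Integration by parts gives
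$$E|\langle z_L,\tau\rangle|\le C_m+Cw\Big(E\!\int|\partial(\tau-\tau_m)|^2\Big)^{1/2}.$$
Divide by $w$, and let $L\to\infty$ and then $m\to\infty$.

For part 2, we first prove the Ajtai–Komlós–Tusnády-type bound $W\ge cw$, by the truncation method of [AST]. The Lipschitz truncation lemma [AF] gives, for each $\lambda>0$, a $C\lambda$-Lipschitz function $\tilde v$ that equals $v$ outside a set of measure at most $C\lambda^{-4}\int|\partial v|^4$. By Hölder's inequality,
$$\langle z_L,\tilde v\rangle=\int\partial v\cdot\partial\tilde v\ge\int|\partial v|^2-C\lambda^{-2}\int|\partial v|^4.$$
Take $\lambda$ to be a large constant times $w$. Then (7) gives $W\ge cw$.

The set function $W(J)$ is subadditive, invariant under lattice translations, and monotone by Jensen's inequality. By (7), $W(J)\le C\theta_J^{1/2}w$. If $\theta_J\ge\theta>0$, choosing translates at random shows that some $r$ translates of $J$ cover all but a fraction $(1-\theta)^r$ of the cubes. Hence
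$$cw\le rW(J)+C(1-\theta)^{r/2}w.$$
Taking $r$ large gives
$$W(J)\ge c_\theta w\quad\text{whenever }\theta_J\ge\theta,\qquad c_\theta>0.\tag{8}$$

At each point $x$ where $\mathbf u$ has an invertible derivative, there is an integer $m$ such that $|\mathbf u(y)-\mathbf u(x)|\ge\rho(x,y)/m$ whenever $\rho(x,y)<1/m$. So there are a set $A$ of positive measure and $a>0$ with $|\mathbf u(x)-\mathbf u(y)|\ge a\rho(x,y)$ on $A\times A$.

For $t\in T$, McShane's extension theorem gives a $c_0$-Lipschitz $\chi$ with
$$\chi\circ\mathbf u=ac_0t+e_t,$$
where $e_t$ vanishes on $A$ and is $C$-Lipschitz. From here on, constants may depend on $\mathbf u$.

Fix $\delta\in(0,1)$. Let $J$ consist of the cubes in which $A$ has relative measure at least $1-\delta$. By martingale convergence, $\theta_J\ge\theta:=|A|/2$ for large $L$. For $\square\in J$, we have $\int_\square|e_t|\le C\delta L^{-d-1}$. Thus
$$E\sup_t|\langle\eta_J,e_t\rangle|\le C\delta L^{d/2-1}\le C\delta w.$$
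Also $|\int\chi\circ\mathbf u|\le C$ and $E|\int\eta_J|\le1$.

Write $\langle z_L,\chi\circ\mathbf u\rangle=\langle\eta,\chi\circ\mathbf u-\int\chi\circ\mathbf u\rangle$, and discard the cubes outside $J$ by Jensen's inequality. With (8), this gives
$$EN_{\mathbf u}(z_L)\ge ac_0c_\theta w-C\delta w-C.$$
Choosing $\delta$ small finishes the proof. ∎

### Step 1: mixing near-optimal potentials

Fix $h_0=0$ and $h_1,\dots,h_d\in H_0$. Let $t_i$ be a measurable maximizer of $Z_n+\Gamma h_i$. Let $\gamma_n$ be an optimal coupling for the $W_1$-distance under study. For a 1-Lipschitz function $t$, put
$$I_n(t)=\sigma(Z_n)-Z_n\big(t-\textstyle\int t\big)=\lambda_n\displaystyle\int\big[\rho(x,y)-t(x)+t(y)\big]\,d\gamma_n.$$
The integrand is nonnegative. By optimality of the $t_i$,
$$\sum_iI_n(t_i)\le B:=2\sum_i\|\Gamma h_i\|.$$

If $\chi$ is $c_0$-Lipschitz, the function
$$\Lambda(s_0,\dots,s_d)=\frac1{d+1}\sum_is_i+\chi(s_1-s_0,\dots,s_d-s_0)$$
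is nondecreasing in each variable and commutes with adding a common constant. So $g=\Lambda(t_0,\dots,t_d)$ satisfies
$$\min_i\,(t_i(x)-t_i(y))\le g(x)-g(y)\le\max_i\,(t_i(x)-t_i(y)).$$
Hence $g$ is 1-Lipschitz and $I_n(g)\le\sum_iI_n(t_i)\le B$. Consequently, for each $h\in H_0$,
$$\Delta_n(\Gamma h)-\Delta_n(0)\ge\langle h,g\rangle-B.$$

Take the supremum over $\chi$, which is continuous in $(t_0,\dots,t_d)$, and pass to the limit by Theorem 1(a),(c). With $\bar\xi=\frac1{d+1}\sum_i\xi^{h_i}$ and $\mathbf u=(\xi^{h_i}-\xi)_{i=1}^d$, we get, for each fixed $h$,
$$\Phi^h-\Phi\ge\langle h,\bar\xi\rangle+N_{\mathbf u}(h)-B\quad\text{a.s.}\tag{9}$$

### Step 2: resampling

Let $z_L'$ be a copy of $z_L$ independent of $G$. Given $G$, the vector $h=z_L'-z_L$ has a density on a finite-dimensional space. By Fubini's theorem, (9) holds for this random $h$.

Now $G+h$ has the law of $G$, so the left side of (9) has mean zero. By symmetry of $z_L'$ and the triangle inequality, $EN_{\mathbf u}(z_L'-z_L)\ge EN_{\mathbf u}(z_L')$. Therefore, by Lemma 8(1),
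$$EN_{\mathbf u}(z_L')\le B+E\langle z_L,\bar\xi\rangle=o(w).$$
The map $\mathbf u$ is independent of $z_L'$ and does not depend on $L$. Fatou's lemma and Lemma 8(2) give
$$\det\big(\partial\xi^{h_i}(x)-\partial\xi(x)\big)_{i=1}^d=0\quad\text{for a.e. }x,\text{ a.s.}\tag{10}$$
This holds for every deterministic choice of $h_1,\dots,h_d$.

### Step 3: independent copies and symmetry

Let $G^1,\dots,G^d$ be independent copies of $G$. By Fubini's theorem again, (10) holds with $h_i=z_L(G^i)-z_L(G)$.

Given their common projection $z_L(G^i)$, the processes $G+h_i$ and $G^i$ are conditionally independent with the same law. Thus
$$E\!\int|\partial\xi(G+h_i)-\partial\xi(G^i)|^2=2E\!\int\big|\partial\xi-E[\partial\xi\mid z_L]\big|^2.$$
This tends to zero as $L\to\infty$, by martingale convergence. So, for a.e. $x$, any $d+1$ independent copies of $\partial\xi(x)$ are a.s. affinely dependent. The law of $\partial\xi(x)$ must therefore lie in an affine hyperplane, and its covariance matrix $\Sigma(x)$ is singular.

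Theorem 1(c) applies to every measurable choice of maximizer. So the law of $\xi$ inherits the invariance of the sample under translations, coordinate permutations and coordinate reflections. Translation invariance makes $\Sigma$ a.e. constant. The other symmetries make it a multiple of the identity. Being singular, it is zero.

Thus $\xi$ is deterministic. It is translation invariant and has mean zero, so $\xi=0$. By (3), $\Phi=0$.

Every subsequential limit vanishes, so uniform integrability gives $E\Delta_n(0)^2\to0$. Theorem 1(c) gives convergence of the potentials to zero in $L^2(\mathbb T^d)$, in probability. On the compact set $T$, convergence in $L^2$ is equivalent to uniform convergence. ∎
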